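\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\F}{\mathfrak F}
\newcommand{\cE}{\mathcal E}
\newcommand{\FUSF}{\mathsf{FUSF}}
\newcommand{\UST}{\mathsf{UST}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\LE}{LE}

\title{\textsc{A Connectivity Criterion for Uniform Spanning Forests of Planar Networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

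\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the free uniform spanning forest of a proper plane network to be connected, with no assumption on degrees or conductances. The case left open by earlier work is that of a transient dual. There, the forest is disconnected exactly when the dual contains a random infinite path that random walk is no more likely to hit, up to a constant factor, than a single vertex.

We deduce that the forest is connected in every network with bounded vertex conductances that is drawn, locally finitely, in a planar domain with countably many boundary components. This extends a theorem of Hutchcroft and Nachmias. The proofs do not use circle packing.
\end{abstract}

\section{Introduction}

A \textbf{network} is a connected, locally finite graph whose edges carry positive conductances $c(e)$. Exhausting an infinite network by finite pieces and passing to the limit in their weighted uniform spanning trees produces the \textbf{free uniform spanning forest (FUSF)}. If the exterior of each piece is first collapsed to a point, the limit is the \textbf{wired uniform spanning forest (WUSF)}. Pemantle \cite{Pem} showed that on $\Z^d$ the two limits agree, and are connected precisely when $d\le4$. For the WUSF the connectivity problem was solved in general by Benjamini, Lyons, Peres and Schramm (BLPS): the forest is almost surely (a.s.) a tree if and only if two independent random walks a.s.\ intersect \cite[Theorem 9.2]{BLPS}.

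We know of no comparable criterion for the FUSF. Li and Yu \cite{LY} recently proved that its number of components is deterministic, and Gwynne and Sung \cite{GS} constructed it from a random walk reflected off infinity. Pete and Tim\'ar \cite{PT} showed that its connectivity in a Cayley graph can depend on the generators. More is known for \textbf{proper plane networks}, those drawn in the plane so that each compact set meets finitely many edges. Extending results of \cite{BLPS,LMS}, Hutchcroft and Nachmias \cite[Theorem 1.1]{HN} used circle packing to prove that the FUSF of such a network is a.s.\ connected if its degrees and edge conductances are bounded above. These hypotheses cannot simply be dropped, but they are not necessary.

Our main result determines exactly which proper plane networks have a connected FUSF. A \textbf{ray} is a one-way infinite simple path. Write $\bP_u$ for the law of the random walk started at $u$, and $\tau_A$ for its hitting time of $A$. We call a random ray $\Gamma$ \textbf{elusive} if there are a vertex $o$ and a constant $C<\infty$ such that
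\begin{equation}\label{eq:elusive}
\E\big[\bP_u(\tau_\Gamma<\infty)\big]\le C\,\bP_u(\tau_o<\infty)\qquad\text{for every vertex }u.
\end{equation}
We call a function $m\ge0$ on the vertices a \textbf{ray detector} if
\[
\Cp_m(A):=\sum_u m(u)\,\bP_u(\tau_A<\infty)
\]
is finite when $A$ is a single vertex and infinite when $A$ is a ray.

The criterion concerns the \textbf{dual} $G^\dagger$, in which the edge crossing $e$ has conductance $1/c(e)$. Infinite faces of $G$ are treated as lying at infinity, so that $G^\dagger$ is transient whenever there are any; see Section~\ref{sec:duality}.

\begin{thm}\label{thm:main}
Let $G$ be an infinite proper plane network with transient dual. The following are equivalent.
\begin{enumerate}
\item[(i)] The free uniform spanning forest of $G$ is almost surely connected.
\item[(ii)] $G^\dagger$ has no elusive ray.
\item[(iii)] $G^\dagger$ has a ray detector.
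\end{enumerate}
\end{thm}

When these conditions fail, the FUSF is a.s.\ disconnected by the zero-one law of \cite{LY}. The case of a recurrent dual follows from known results. The two forests of $G^\dagger$ then coincide, hence so do those of $G$ by duality \cite[Theorem 12.2]{BLPS}, and the intersection criterion of BLPS applies. (For planar graphs that criterion is equivalent to the Liouville property \cite{BCG}.) Thus every proper plane network is accounted for.

Theorem~\ref{thm:main} is derived from the following statement about the WUSF. An infinite tree is \textbf{one-ended} if it contains no bi-infinite simple path.

\begin{thm}\label{thm:wired}
Let $N$ be a transient proper plane network. The following are equivalent.
\begin{enumerate}
\item[(i)] Almost surely, every component of the wired uniform spanning forest of $N$ is one-ended.
\item[(ii)] $N$ has no elusive ray.
\item[(iii)] $N$ has a ray detector.
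\end{enumerate}
\end{thm}

Sufficient conditions for one-endedness appear in \cite{Pem,BLPS,LMS,H,HN}. For spherically symmetric trees an exact condition is given in \cite[Section 11]{BLPS}. Theorem~\ref{thm:wired} can be viewed as a planar counterpart of Lyons's capacity criterion for percolation on trees \cite{Lyons}.

\subsection{Consequences of the criterion}

The \textbf{capacity} $\Cp(A)$ of a finite set of vertices is its effective conductance to infinity. For infinite sets we take the supremum over finite subsets.

\begin{cor}\label{cor:cap}
If every ray of a transient proper plane network has infinite capacity, then every component of its WUSF is a.s.\ one-ended. This holds in particular if $\inf_v\Cp(v)>0$.
\end{cor}

So in the plane, uniform transience can replace the stronger isoperimetric hypothesis of Lyons, Morris and Schramm \cite{LMS}. Next, let $c(v)$ be the total conductance of the edges at a vertex $v$.

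\begin{thm}[Bounded vertex conductances]\label{thm:bounded}
Let $D$ be a domain in the sphere whose complement has countably many components. Let $G$ be a network drawn in $D$ without crossings, so that each compact subset of $D$ meets finitely many edges. If $\sup_v c(v)<\infty$, then the FUSF of $G$ is a.s.\ connected.
\end{thm}

The case in which $D$ is the plane and the degrees are bounded is \cite[Theorem 1.1]{HN}. The extension to countably connected domains was announced in \cite{HN} for bounded degrees, together with an example, analysed with Kozma, showing that some restriction on $D$ is needed.

Finally, both directions of the criterion can be used to locate thresholds. Draw the binary tree in the plane and, for each $n\ge2$, join the $2^n$ vertices of level $n$ into a cycle. Give resistance $c_n$ to the edges within level $n$ and to those between levels $n$ and $n+1$. The dual of this network is a bounded degree hyperbolic tessellation with conductances $c_n$ in its $n$th layer. We call it the \textbf{dyadic network}.

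\begin{cor}[A sharp threshold]\label{cor:dyadic}
Suppose that $c_{n+1}\le\frac32c_n$ for all $n$. The FUSF of the dyadic network is a.s.\ connected if and only if $\sum_n1/c_n=\infty$.
\end{cor}

Realising integer conductances by parallel edges gives unweighted examples. In these, degrees of order $n\log n$ yield a connected forest and degrees of order $n\log^2n$ do not.

\subsection*{Organisation}

Section~\ref{sec:background} collects background, including duality in the presence of infinite faces. Theorems~\ref{thm:main} and~\ref{thm:wired} are proved in Section~\ref{sec:main} and their consequences in Section~\ref{sec:applications}. Section~\ref{sec:end} discusses the limits of the results.

\section{Background and definitions}\label{sec:background}

Standard facts quoted without reference can be found in \cite{BLPS,LP}. Loops and multiple edges are allowed. The spanning forests of a disconnected graph are sampled independently in its components.

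\subsection{Uniform spanning forests}

Let $L$ be a subgraph of a network $H$, and let $S$ be the set of vertices incident both to $L$ and to an edge outside $L$. By the theorem of Feder and Mihail \cite{FM},
\begin{equation}\label{eq:mono}
\text{the restriction of $\FUSF_H$ to $L$ is stochastically dominated by $\FUSF_L$.}
\end{equation}
We also have
\begin{equation}\label{eq:rank}
\sum_{e\in L}\big[\FUSF_L(e\in\F)-\FUSF_H(e\in\F)\big]\le|S|.
\end{equation}
For finite $H\neq L$ this holds because every component of the restriction to $L$ of a spanning tree meets $S$. Fatou's lemma gives the general case.

\subsubsection{Wilson's algorithm}

The WUSF of a transient network can be built by running walks from the vertices in any order, stopping each if it hits the forest already built, and adding its loop-erasure $\LE$ \cite[Theorem 5.1]{BLPS}. This orients the forest so that each vertex has one outgoing edge. The \textbf{future} of $o$ is the oriented ray from $o$, and the \textbf{past} of $o$ is the tree of vertices whose futures contain $o$. A \textbf{backward ray} is a ray of the forest oriented towards its first vertex. All components are one-ended if and only if there is no backward ray, that is, if and only if all pasts are finite.

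Starting the algorithm with a vertex $o$ already in the forest yields the \textbf{$o$-wired forest}. The direction we need in the next result is due to J\'arai and Redig \cite{JR}.

\begin{prop}[{\cite[Proposition 3.1]{LMS}}]\label{prop:JR}
In a transient network, the component of $o$ in the $o$-wired forest is a.s.\ finite if and only if the WUSF a.s.\ does not contain two edge-disjoint infinite paths from $o$.
\end{prop}

\subsubsection{Fomin's identity}

We use the two-path case of Fomin's identity \cite{Fomin}, which does not require planarity.

\begin{prop}\label{prop:Fomin}
Let $X$ and $Y$ be independent random walks with given starting points, each stopped on first visiting a set $\Delta$ with finite complement. Then
\[
\P\big(X\text{ stops at }y,\ Y\text{ stops at }z,\ Y\text{ meets }\LE(X)\big)
\]
is a symmetric function of $y,z\in\Delta$.
\end{prop}

\subsection{Capacity}

In a transient network, let $e_A(v)=c(v)\bP_v(\text{no return to }A)$ for $v$ in a finite set $A$. Then $\Cp(A)=\sum_{v\in A}e_A(v)$, and reversibility gives
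\begin{equation}\label{eq:sweep}
\sum_{u\in B}e_B(u)\bP_u(\tau_A<\infty)=\Cp(A)\qquad\text{for finite sets }A\subseteq B.
\end{equation}
Let $\cE(f)$ denote Dirichlet energy, and let $\mathbf D_0$ be the completion of the finitely supported functions in the norm $\cE^{1/2}$. Each $f\in\mathbf D_0$ satisfies $\Cp(v)f(v)^2\le\cE(f)$. Hence convergence in $\mathbf D_0$ implies pointwise convergence, and $1\notin\mathbf D_0$.

For finite $A\subseteq B$, the functions $f_A(u)=\bP_u(\tau_A<\infty)$ lie in $\mathbf D_0$ and satisfy $\cE(f_B-f_A)=\Cp(B)-\Cp(A)$. Exhausting an infinite set by finite ones, we obtain
\begin{equation}\label{eq:D0}
f_A\in\mathbf D_0\qquad\text{whenever }\Cp(A)<\infty.
\end{equation}

\subsection{Plane networks and duality}\label{sec:duality}

Let $G$ be an infinite proper plane network. A directed bi-infinite simple path in $G$ divides the rest of the plane into a left region and a right region. A face is \textbf{finite} if it is incident to finitely many edges. An infinite face, together with its boundary walk, is a topological half-plane.

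The dual $G^\dagger$ has a vertex in each finite face. If an edge $e$ has finite faces on both sides, they are joined by an edge $e^\dagger$ of resistance $c(e)$. If $e$ separates a finite face from an infinite one, we let $e^\dagger$ be a \textbf{tail}: an infinite path of total resistance $c(e)$ that starts at the finite face, crosses $e$, and runs to infinity in the infinite face. The remaining edges of $G$ are bridges and have no dual.

Every component of $G^\dagger$ is a proper plane network. If $G$ has no infinite face then $G^\dagger$ is the usual dual. Otherwise each component contains a tail and so is transient. We call $G^\dagger$ transient if all of its components are. The next lemma is due to BLPS \cite[Section 12]{BLPS} when all faces are finite.

\begin{lem}\label{lem:duality}
If $G^\dagger$ is transient, then the FUSF of $G$ is a.s.\ connected if and only if the WUSF of $G^\dagger$ a.s.\ has no backward ray.
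\end{lem}

\begin{proof}
Let $\F^*$ be the oriented forest generated by Wilson's algorithm on the faces of $G$, with walks stopped on entering an infinite face. Exhaust $G$ by finite connected subgraphs $G_n$ whose bounded faces are faces of $G$. The edges missing from the uniform spanning tree of $G_n$ are dual to the uniform spanning tree of the dual of $G_n$. Wilson's algorithm rooted at the outer face shows that the latter tree converges in law to $\F^*$. Thus the set $\F$ of edges not crossed by $\F^*$ is a sample of the FUSF of $G$.

By the series law, the walk on $G^\dagger$ watched on the finite faces is, up to pauses, the stopped walk above. So $\F^*$ has the law of the set of edges leaving finite faces in the WUSF of $G^\dagger$. Almost surely no tail contains a backward ray, since a walk started far along a tail reaches its base with probability tending to zero. It therefore suffices to show that $\F$ is disconnected exactly when $\F^*$ has a backward ray.

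A backward ray and the future of its first vertex, continued along a tail if necessary, form a bi-infinite simple path in $G^\dagger$. This path crosses no edge of $\F$ and has vertices of $G$ on both sides, so $\F$ is disconnected.

Conversely, suppose that $\F$ is disconnected, and let $B$ be the set of edges with exactly one endpoint in a given component. These edges are all crossed by $\F^*$, and each finite face is incident to an even number of them. A face whose outgoing edge crosses $B$ therefore has an incoming edge that crosses $B$. Following such edges backwards yields a backward ray.
\end{proof}

\section{Connectivity of the FUSF}\label{sec:main}

Let $N$ be a transient proper plane network. We prove the implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i)$\Rightarrow$(ii) of Theorem~\ref{thm:wired} in turn. Once a vertex $o$ is fixed, we write $h(u)=\bP_u(\tau_o<\infty)$.

\subsection{Constructing a detector}

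\begin{prop}\label{prop:minimax}
If $N$ has no elusive ray, then it has a ray detector.
\end{prop}

\begin{proof}
Fix $o$ and $C<\infty$. The rays from $o$ form a compact space in the product topology. The map $\gamma\mapsto f_\gamma(u)=\bP_u(\tau_\gamma<\infty)$ is lower semicontinuous, being the supremum of the hitting probabilities of the initial segments of $\gamma$. So for each $u$, the probability measures $\nu$ on this space with $\int f_\gamma(u)\,d\nu\le Ch(u)$ form a compact set. By hypothesis these sets have empty intersection. Hence there is a finite set of vertices $U$ for which the convex set of vectors
\[
\Big(\int f_\gamma(u)\,d\nu(\gamma)-Ch(u)\Big)_{u\in U},
\]
as $\nu$ varies, is disjoint from $(-\infty,0]^U$. A separating hyperplane gives a non-zero function $m_C\ge0$ on $U$ with $\Cp_{m_C}(\gamma)\ge C\Cp_{m_C}(o)$ for every ray $\gamma$ from $o$. Normalise so that $\Cp_{m_C}(o)=1$, and let $m=\sum_{k\ge1}2^{-k}m_{4^k}$.

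Then $\Cp_m(o)=1$, and $\Cp_m(\gamma)=\infty$ for every ray from $o$. Since $h(u)\ge\bP_u(\tau_v<\infty)h(v)$, we have $\Cp_m(v)\le1/h(v)$ for all $v$. Every ray differs in finitely many vertices from a ray starting at $o$, so $m$ is a ray detector.
\end{proof}

\subsection{A detector forces one end}

The next argument combines a martingale in the spirit of Morris \cite{Morris} with a planar depth-first search like that of \cite{HN}. A search from the left controls the right side of every ray in the past of $o$ at once. A second search controls the left sides.

\begin{prop}\label{prop:oneend}
If $N$ has a ray detector, then every past in its WUSF is a.s.\ finite.
\end{prop}

\begin{proof}
Let $m$ be a ray detector and fix a vertex $o$. We condition throughout on the future $\eta$ of $o$. Write $\partial=\eta\setminus\{o\}$, and let $T$ be the past of $o$. By Wilson's algorithm, $\P(w\in T)=\bP_w(\tau_o<\tau_\partial)$.

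We first adapt $m$ to walks killed on $\partial$. Cut a random walk path into segments, beginning a new segment one step after each visit to $\partial$, and put
\[
m'(w)=\sum_um(u)\,\bE_u\big[\text{number of segments starting at }w\big].
\]
For a set $A$ disjoint from $\partial$, the strong Markov property gives
\begin{equation}\label{eq:Q}
Q(A):=\sum_wm'(w)\bP_w(\tau_A<\tau_\partial)=\sum_um(u)\,\bE_u\big[\text{number of segments hitting }A\big].
\end{equation}
For every $w$, transience gives
\[
\sum_um(u)\bE_u[\text{number of visits to }w]=\Cp_m(w)\,\bE_w[\text{number of visits to }w]<\infty.
\]
So $m'$ is finite and $Q(o)<\infty$, while $Q(\gamma)\ge\Cp_m(\gamma)=\infty$ for each ray $\gamma$ disjoint from $\partial$. The random variable $Z=\sum_{w\in T}m'(w)$ has mean $Q(o)$.

Let $\gamma$ be a ray from $o$ that avoids $\partial$. The reversal of $\eta$ followed by $\gamma$ is a bi-infinite simple path. Define $Q^R(\gamma)$ by restricting the first sum in \eqref{eq:Q}, with $A=\gamma$, to those $w$ that lie on $\gamma$ or in the right region of this path. Define $Q^L(\gamma)$ in the same way. At least one of the two is infinite. By symmetry and K\"onig's lemma, it suffices to show that a.s.\ $T$ contains no ray $\gamma$ from $o$ with $Q^R(\gamma)=\infty$.

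Fix $n$ and explore $T$ to depth $n$, starting at $o$, as follows. On reaching a vertex of depth less than $n$, query its edges one at a time in clockwise order, starting after its outgoing edge. Whenever an edge is found to be in the forest, explore from its other endpoint before continuing. Let $Y^n_t$ be the conditional expectation of $Z$ given the first $t$ answers. This is a non-negative martingale, so
\begin{equation}\label{eq:Doob}
\P\big(\max_tY^n_t>\lambda\big)\le Q(o)/\lambda.
\end{equation}

Suppose that $T$ contains a ray $\gamma=(\gamma_0,\gamma_1,\dots)$ from $o$, and let $t$ be the step at which $\gamma_n$ is reached. Every edge queried so far either is one of the first $n$ edges of $\gamma$, or leaves $\gamma$ on its left, or is incident to a subtree of $T$ hanging from the left of $\gamma$. These subtrees avoid $\gamma\cup\eta$ and so lie in the left region. Hence no queried edge is incident to a vertex of the right region.

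Conditioning on the answers amounts to deleting the absent edges and contracting the present ones. A walk started in the right region is unaffected by these changes until it hits $\gamma\cup\eta$. Apply Wilson's algorithm in finite wired approximations and pass to the limit. For every $w$ on $\gamma$ or in the right region, this gives
\[
\P(w\in T\mid\text{first $t$ answers})\ge\bP_w\big(\text{the walk first hits $\gamma\cup\eta$ in }\{\gamma_0,\dots,\gamma_n\}\big).
\]
This inequality holds for each possible sequence of answers and each deterministic ray compatible with it. It is therefore irrelevant that the answers do not determine $\gamma$.

Multiply by $m'(w)$, sum over $w$, and let $n\to\infty$. By monotone convergence,
\[
\liminf_{n\to\infty}\max_tY^n_t\ge Q^R(\gamma)\qquad\text{for every ray $\gamma\subseteq T$ from $o$.}
\]
The left side is a.s.\ finite by \eqref{eq:Doob} and Fatou's lemma.
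\end{proof}

\subsection{An elusive ray forces a second end}

We use an elusive ray to choose weights for a second moment argument. The first step is to fix a slit that the ray avoids.

\begin{lem}\label{lem:slit}
If $N$ has an elusive ray, then there are a vertex $o$, a deterministic ray $\eta$ from $o$, and a random ray $\Gamma$ from $o$ that meets $\eta$ only at $o$ and satisfies \eqref{eq:elusive} for some $C$.
\end{lem}

\begin{proof}
At the cost of changing $C$, the bound \eqref{eq:elusive} survives conditioning $\Gamma$ on an event of positive probability, discarding an initial segment of $\Gamma$, and changing $o$.

By transience $\inf h=0$, so the walk from some vertex $u$ avoids $\Gamma$ with positive probability. By Fubini's theorem and loop-erasure, some deterministic ray $\zeta$ from $u$ is disjoint from $\Gamma$ with positive probability. Condition on this event and on the first vertex $x$ of $\Gamma$. Fix a path from $u$ to $x$, condition on its first vertex that lies on $\Gamma$, and call this vertex $o$. The union of $\zeta$ with the part of the path from $u$ to $o$ contains a ray $\eta$ from $o$. Finally, discard the part of $\Gamma$ before $o$.
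\end{proof}

Fix such $o$, $\eta$, $\Gamma$ and $C$. For vertices $u$ and $z$, define
\[
\rho(u,z)=\inf\big\{\P(\Gamma\text{ meets }\pi):\pi\text{ is a path from $u$ to $z$}\big\}.
\]

\begin{lem}\label{lem:Frostman}
For every finite set of vertices $K$ there is a probability measure $\mu$ on the vertices outside $K$ such that
\[
\mu\{u:\rho(u,z)\le r\}\le6r\qquad\text{for every vertex $z$ and every $r\ge0$.}
\]
\end{lem}

\begin{proof}
Let $\Lambda$ be the reversal of $\eta$ followed by $\Gamma$. For each face $f$ of $N$, finite or infinite, let $\Phi(f)$ be the probability that $f$ is to the left of $\Lambda$. Write $\|s\|$ for the distance from $s$ to $\Z$. We claim that if $f$ is incident to $u$ and $g$ is incident to $z$, then
\begin{equation}\label{eq:Phi}
\|\Phi(f)-\Phi(g)\|\le2\rho(u,z).
\end{equation}
Let $\pi$ be a path from $u$ to $z$. We may assume that $\Gamma$ avoids $\pi$ with positive probability, as otherwise $\pi$ gives a trivial bound. Fix a route through the faces from $g$ to $f$ that crosses only edges with an endpoint on $\pi$. The variable
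\[
W=\mathbf 1(f\text{ is left of }\Lambda)-\mathbf 1(g\text{ is left of }\Lambda)
\]
is the signed number of times this route crosses $\Lambda$. When $\Gamma$ avoids $\pi$, only edges of $\eta$ contribute, so $W$ equals a deterministic integer $k\in\{-1,0,1\}$. Hence $|\E W-k|\le2\P(\Gamma\text{ meets }\pi)$, which proves \eqref{eq:Phi}.

For $t\in(0,1)$, let $B_t$ be the set of edges with $\Phi>t$ on one side and $\Phi\le t$ on the other. Every vertex has even degree in $B_t$. Each edge of $\eta$ has $\Phi=1$ on one side and $\Phi=0$ on the other, so it belongs to $B_t$. After removing these edges from $B_t$, the only vertex of odd degree is $o$. Therefore infinitely many edges remain. Let $e_t$ be the first of them, in a fixed enumeration, that has an endpoint outside $K$, and let $a_t$ be the first such endpoint. Let $\mu$ be the law of $a_t$ when $t$ is uniform on $(0,1)$.

The two faces beside $e_t$ are on the same side of $\Lambda$ unless $\Gamma$ uses $e_t$. So if $f$ is either of them, then
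\[
|t-\Phi(f)|\le\P(a_t\in\Gamma)\le\rho(a_t,z).
\]
Fixing a face $g$ incident to $z$ and applying \eqref{eq:Phi}, we get $\|t-\Phi(g)\|\le3\rho(a_t,z)$. The set of $t$ with $\|t-\Phi(g)\|\le3r$ has measure at most $6r$.
\end{proof}

\begin{prop}\label{prop:twoends}
The component $T$ of $o$ in the $o$-wired forest is infinite with probability at least $1/(12C)$.
\end{prop}

\begin{proof}
Let $V_n\ni o$ be finite sets exhausting $N$. Stop walks on first visiting $\{o\}\cup V_n^c$, and let $H_n(u,z)$ be the probability that the walk from $u$ stops at $z$. For independent stopped walks $X$ from $u$ and $Y$ from $w$, put
\[
p_n(u,w)=\P\big(X\text{ stops at }o,\ Y\text{ meets }\LE(X)\big).
\]
By Wilson's algorithm, $p_n(u,w)$ increases to $\P(u,w\in T)$. The contribution to $p_n(u,w)$ of the event that $Y$ stops at $z$ is at most $h(u)H_n(w,z)$. By Proposition~\ref{prop:Fomin} it is also at most $H_n(u,z)h(w)$. Thus
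\begin{equation}\label{eq:twopoint}
\frac{p_n(u,w)}{h(u)h(w)}\le\sum_z\min\Big\{\frac{H_n(u,z)}{h(u)},\frac{H_n(w,z)}{h(w)}\Big\}.
\end{equation}
A walk from $u$ that stops at $z$ traces a path from $u$ to $z$, so \eqref{eq:elusive} gives
\begin{equation}\label{eq:displacement}
\sum_zH_n(u,z)\rho(u,z)\le Ch(u).
\end{equation}

Let $K$ be finite and let $\mu$ be given by Lemma~\ref{lem:Frostman}. For each $z$, bound the minimum in \eqref{eq:twopoint} by the term of whichever of $u,w$ has the larger value of $\rho(\cdot,z)$. Then
\begin{align*}
\sum_{u,w}\mu(u)\mu(w)\frac{p_n(u,w)}{h(u)h(w)}
&\le2\sum_{u,z}\mu(u)\frac{H_n(u,z)}{h(u)}\,\mu\{w:\rho(w,z)\le\rho(u,z)\}\\
&\le12\sum_u\frac{\mu(u)}{h(u)}\sum_zH_n(u,z)\rho(u,z)\le12C,
\end{align*}
where the last step uses \eqref{eq:displacement}.

Let $Z=\sum_{u\in T}\mu(u)/h(u)$. Since $\P(u\in T)=h(u)$ we have $\E Z=1$, and letting $n\to\infty$ above gives $\E Z^2\le12C$. By Cauchy--Schwarz, $\P(T\not\subseteq K)\ge\P(Z>0)\ge1/(12C)$. Now let $K$ exhaust $N$.
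\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:wired}}

\begin{proof}[Proof of Theorem \ref{thm:wired}]
Proposition~\ref{prop:minimax} gives (ii)$\Rightarrow$(iii), and Proposition~\ref{prop:oneend} gives (iii)$\Rightarrow$(i). If (ii) fails, then (i) fails by Lemma~\ref{lem:slit} and Propositions~\ref{prop:twoends} and~\ref{prop:JR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An elusive ray of $G^\dagger$ lies in a single component, and a function is a ray detector if and only if its restriction to each component is one. Apply Theorem~\ref{thm:wired} to each component, and then use Lemma~\ref{lem:duality}.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Rays of infinite capacity}

\begin{proof}[Proof of Corollary \ref{cor:cap}]
Suppose that $\Gamma$ is elusive and let $B\ni o$ be finite. Multiply \eqref{eq:elusive} by $e_B(u)$ and sum over $u\in B$. By \eqref{eq:sweep} we get $\E\Cp(\Gamma\cap B)\le C\Cp(o)$. So $\Gamma$ has finite capacity a.s., and the first claim follows from Theorem~\ref{thm:wired}.

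If a ray $\gamma$ has finite capacity, then by \eqref{eq:D0} there are finitely supported functions $g_k$ with $\cE(f_\gamma-g_k)\to0$. Any $v\in\gamma$ outside the support of $g_k$ has $\Cp(v)\le\cE(f_\gamma-g_k)$. Hence $\inf_v\Cp(v)=0$.
\end{proof}

\subsection{Bounded vertex conductances}

We first treat proper plane networks. Circle packing is replaced by an area estimate; a related use of primal and dual energies appears in \cite{CG}.

\begin{prop}\label{prop:proper}
If $G$ is a proper plane network with $M=\sup_vc(v)<\infty$, then its FUSF is a.s.\ connected.
\end{prop}

\begin{proof}
We may assume that $G$ is infinite. As in \cite{HN}, we may also assume that all faces are finite. Indeed, index the corners of each infinite face by $\Z$, and join corner $i$ to corner $-i$ for each $i\ge1$. Give the new edges conductances of total at most $1$. By Kirchhoff's formula and Rayleigh monotonicity, we can take them so small that the new FUSF uses no new edge with probability at least $1-\eps$. If that forest is a.s.\ connected, then by \eqref{eq:mono} the FUSF of $G$ is connected with probability at least $1-\eps$.

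For a function $f$ on the faces and a vertex $v$ of $G$, let $I_v(f)$ be the smallest interval containing the values of $f$ on the faces at $v$. Its length is at most the sum of the absolute increments of $f$ across the edges at $v$. Writing $\cE$ for energy in $G^\dagger$, Cauchy--Schwarz gives
\begin{equation}\label{eq:osc}
\sum_v|I_v(f)|^2\le2M\cE(f).
\end{equation}
Note that $I_u(f)$ and $I_v(f)$ intersect whenever $u$ and $v$ are adjacent.

Suppose that $G^\dagger$ is recurrent, and fix a vertex $x$ of $G$. There are finitely supported functions $0\le g\le1$ of arbitrarily small energy that equal $1$ on a face at $x$. The function $v\mapsto\max I_v(g)$ is finitely supported and equals $1$ at $x$. Its energy in $G$ is at most $\sum_vc(v)|I_v(g)|^2\le2M^2\cE(g)$. So $G$ is recurrent and its FUSF is connected.

Now suppose that $G^\dagger$ is transient. By Corollary~\ref{cor:cap} and Lemma~\ref{lem:duality}, it suffices to rule out a ray $\gamma$ in $G^\dagger$ of finite capacity. Given such a ray, let $f=f_\gamma\in\mathbf D_0$, and choose finitely supported $g_k$ such that $d_k=f-g_k\to0$ in $\mathbf D_0$. Since $1\notin\mathbf D_0$, some face $w$ has $a:=f(w)<1$. The component of $w$ in $\{f\le a\}$ is infinite, by the minimum principle for the superharmonic function $f$. Fix a dual path $\pi$ from $\gamma_0$ to $w$, and put $\eps_k=\max_\pi|d_k|$, so that $\eps_k\to0$.

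For $s\in(a,1)$, let $B_s$ be the set of edges of $G$ with $f>s$ on one side and $f\le s$ on the other. All degrees in $B_s$ are even, so each finite component of $B_s$ is an edge-disjoint union of cycles. No such cycle encloses $\gamma_0$ or $w$, since both are joined to infinity by dual paths that do not cross $B_s$. Thus $\pi$ crosses each finite component an even number of times. It crosses $B_s$ an odd number of times, so it crosses an infinite component $B$.

Every vertex $v$ of $B$ has $s\in I_v(f)$, and the union of the intervals $I_v(d_k)$ over $v\in B$ is an interval. This union contains a number at most $\eps_k$, because $\pi$ crosses $B$. It also contains a number greater than $s$, because $d_k=f$ around all but finitely many vertices. It follows that the rectangles $I_v(f)\times I_v(d_k)$ cover the set
\[
\{(s,r):a<s<1,\ \eps_k<r<s\},
\]
whose area tends to $(1-a^2)/2>0$. But by \eqref{eq:osc} their total area is at most $2M\cE(f)^{1/2}\cE(d_k)^{1/2}$, which tends to zero. This is a contradiction.
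\end{proof}

\subsection{Countably connected domains}

Call a locally finite weighted graph \textbf{good} if the FUSF of each of its components is a.s.\ connected. Given vertices $x$ and $y$, write $\varphi(H)=\FUSF_H(x\leftrightarrow y)$. A \textbf{piece} of a network $H$ is a subgraph that shares only finitely many vertices with the remaining edges of $H$. A piece has finitely many components. The next three lemmas do not use planarity.

\begin{lem}[Truncating one piece]\label{lem:truncate}
Let $L$ be a good piece of a network $H$, and let $J$ be the set of remaining edges. Let $L_n$ be finite subgraphs exhausting $L$ and meeting each component of $L$ in a connected graph. Then $\limsup_n\varphi(L_n\cup J)\le\varphi(H)$.
\end{lem}

\begin{proof}
Put $H_n=L_n\cup J$, which is connected for large $n$. Let $S$ consist of $x$, $y$ and the vertices shared by $L$ and $J$. Fix $\eps>0$. Since $L$ is good, there is a finite $B\subseteq L$ such that, with $\FUSF_L$-probability greater than $1-\eps$, any two vertices of $S$ in the same component of $L$ are joined within $B$.

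Consider the increasing event that some simple open path in $L_n$ with both ends in $S$ leaves $B$. For large $n$ it has probability less than $\eps$ under $\FUSF_{L_n}$, and hence under $\FUSF_{H_n}$ by \eqref{eq:mono}. Therefore
\[
\varphi(H_n)\le\FUSF_{H_n}(x\leftrightarrow y\text{ within }B\cup J)+\eps.
\]
By \eqref{eq:mono}, the forests of $H_n$ and $H$ can be coupled monotonically on $H_n$. They then differ on $B\cup J$ with probability at most
\[
\sum_{e\in B\cup J}\big[\FUSF_{H_n}(e\in\F)-\FUSF_H(e\in\F)\big].
\]
Each term tends to zero by \eqref{eq:mono}, since $H_n$ eventually contains any finite subgraph of $H$. The term for $e\in J$ is at most $\FUSF_J(e\in\F)-\FUSF_H(e\in\F)$, which is summable by \eqref{eq:rank}. So the sum tends to zero, and $\limsup_n\varphi(H_n)\le\varphi(H)+\eps$.
\end{proof}

\begin{lem}\label{lem:delete}
If $K$ is a finite set of edges, then $H$ is good if and only if $H-K$ is good.
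\end{lem}

\begin{proof}
We may assume that $H$ is connected. If $H-K$ is good, apply Lemma~\ref{lem:truncate} with $J=K$. The graphs $L_n\cup K$ are finite and eventually connected, so $\varphi(H)=1$ for all $x,y$.

Conversely, let $K_0\subseteq K$ be minimal such that $H_0=(H-K)\cup K_0$ is connected. Comparison with a large finite subgraph, using \eqref{eq:mono}, shows that the FUSF of $H$ avoids $K\setminus K_0$ with positive probability. Its conditional law on this event is $\FUSF_{H_0}$. So if $H$ is good then $H_0$ is good. The edges of $K_0$ are bridges of $H_0$, so $H-K$ is good too.
\end{proof}

\begin{lem}[Truncating infinitely many pieces]\label{lem:layers}
Suppose that the edges of a network $H$ are partitioned into good pieces $L_1,L_2,\dots$, and that $H$ is not good. Then some connected subnetwork $H'$ containing only finitely many edges of each $L_j$ is not good.
\end{lem}

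\begin{proof}
Choose $x,y$ and $\eps>0$ with $\varphi(H)+2\eps<1$. Let $H^0=H$ and let $B_0$ be a path from $x$ to $y$. We construct networks $H^j$ and finite connected subgraphs $B_j\subseteq H^j$ recursively.

By Lemma~\ref{lem:truncate}, we can replace $L_j$ in $H^{j-1}$ by a finite subgraph to obtain a network $H^j\supseteq B_{j-1}$ with $\varphi(H^j)\le\varphi(H^{j-1})+2^{-j}\eps$. Let $E_j$ be the finite set of edges of $H^j$ in $L_1\cup\dots\cup L_j$. By the definition of the FUSF, we can choose $B_j\supseteq B_{j-1}\cup E_j$ with
\[
\UST_{B_j}(x\leftrightarrow y\text{ within }E_j)\le\varphi(H^j)+\eps\le\varphi(H)+2\eps.
\]
Let $H'=\bigcup_jB_j$. It is contained in every $H^j$, and its edge set is the increasing union of the $E_j$. By \eqref{eq:mono}, the last bound also holds with $\FUSF_{H'}$ in place of $\UST_{B_j}$. Letting $j\to\infty$ gives $\varphi(H')<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
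Suppose that $G$ is not good. Exhaust $D$ by compact connected sets $D_n$, each contained in the interior of the next and bounded by finitely many disjoint Jordan curves. The components of the complements of the $D_n$ are open discs. Ordered by inclusion, with the whole sphere as root, they form a locally finite tree. Its infinite branches correspond to the components of the complement of $D$, so there are countably many.

For a node $U$ of this tree, let $G_U$ consist of the edges contained in $U$, and call $U$ bad if $G_U$ is not good. All but finitely many edges of $G_U$ lie in children of $U$. By Lemma~\ref{lem:delete}, a node is therefore bad if and only if it has a bad child. So the bad nodes form a subtree that contains the root and has no leaves. Having countably many branches, this subtree has an isolated one. That is, there is a bad disc $U_1$ whose bad descendants form a single chain $U_1\supset U_2\supset\cdots$.

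Let $L_j$ be the set of edges of $G_{U_j}$ not in $G_{U_{j+1}}$. Up to finitely many edges, $L_j$ is the disjoint union of the graphs $G_U$ over the other children $U$ of $U_j$, so it is good. It is a piece of $G$, since only finitely many edges meet the boundaries of $U_j$ and $U_{j+1}$.

Apply Lemma~\ref{lem:layers} to a component of $G_{U_1}$ that is not good. We obtain a network $H'$ that is not good and has, for each $j$, only finitely many edges not contained in $U_j$. The complement of $\bigcap_j\overline{U_j}$ is an increasing union of Jordan domains, and so is homeomorphic to the plane. Each of its compact subsets meets finitely many edges of $H'$. Thus $H'$ is a proper plane network with bounded vertex conductances, contradicting Proposition~\ref{prop:proper}.
\end{proof}

\subsection{The dyadic network}

\begin{proof}[Proof of Corollary \ref{cor:dyadic}]
We work in the dual, that is, in the binary tree with cycles added. Let $o$ be its root. A vertex of level $n$ has conductance $w_n\in[2/c_n,\,11/(2c_n)]$. The level of the random walk is itself a network walk on the non-negative integers. The resistance from $n$ to infinity in that network is $R_n=\sum_{j\ge n}2^{-j-1}c_j<\infty$. So the dual is transient. From a vertex $u$ of level $n$ we have $h(u)=R_n/R_0$, and the expected number of visits to level $k$ is $2^kw_kR_{\max(n,k)}$.

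Suppose that $\sum_n1/c_n<\infty$, and let $\Gamma$ be a uniformly chosen ray of the binary tree from $o$. It contains a given vertex of level $k$ with probability $2^{-k}$, so
\[
\E\big[\bP_u(\tau_\Gamma<\infty)\big]\le\sum_kw_kR_{\max(n,k)}\le\Big(R_0\sum_kw_k\Big)h(u).
\]
Thus $\Gamma$ is elusive, and Theorem~\ref{thm:main} applies.

Suppose instead that $\sum_n1/c_n=\infty$. Send outwards along each tree edge a flow equal to its conductance. The net flow out of a vertex of level $n$ is at least $1/(2c_n)\ge w_n/11$. Hence the edge boundary of any finite set $A$ has conductance at least $\frac1{11}\sum_{v\in A}c(v)$. Cheeger's inequality now gives $\Cp(A)\ge\kappa\sum_{v\in A}c(v)$ for some constant $\kappa>0$. Every ray visits all sufficiently high levels, so it has infinite capacity. We conclude by Corollary~\ref{cor:cap} and Lemma~\ref{lem:duality}.
\end{proof}

\section{A remark and a problem}\label{sec:end}

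\subsection{A remark}

\begin{remark}[Capacity alone does not decide]
The condition in Corollary~\ref{cor:cap} is not necessary. Take the half-line $\{0,1,\dots\}$ with unit conductances, and attach to each $n$ an infinite path of total resistance $(n+1)^2$. The half-line has capacity at most $1+\sum_n(n+1)^{-2}$.

Take $o=0$. Harmonicity gives $h(n)-h(n+1)=\sum_{k>n}h(k)(k+1)^{-2}$. The left side is summable in $n$, so the decreasing sequence $h(n)$ tends to zero. Thus $h$ tends to zero along every ray. The network has only countably many rays, so the law of an elusive ray would have an atom, and \eqref{eq:elusive} would bound $h$ below on that atom. Hence there is no elusive ray, and all components of the WUSF are one-ended.
\end{remark}

\subsection{A problem}

By Lemma~\ref{lem:delete}, our characterisation also decides connectivity for networks drawn locally finitely in finitely connected domains. For infinitely connected domains we have only the sufficient condition of Theorem~\ref{thm:bounded}. Planarity was also used in both directions of Theorem~\ref{thm:wired}, although its conditions make sense in any transient network.

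\begin{question}
\leavevmode
\begin{enumerate}
\item Is there a random walk criterion for connectivity of the FUSF that covers all planar networks?
\item Does either implication between (i) and (ii) of Theorem~\ref{thm:wired} hold in every transient network?
\end{enumerate}
\end{question}

\end{document}
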